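# Asymptotic Completeness for the Schrödinger Equation in a Free Maxwell Field with Almost No Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation in space dimension 3, minimally coupled to a magnetic potential that solves the free wave equation in the Coulomb gauge. We prove that the wave operators exist and are asymptotically complete in $L^2$ and in $H^1$ for fields of any size whose data belong to $H^1$ up to a logarithmic condition. In particular, data in $H^{1+\epsilon}\cap L^p$ are admissible for every $p<2$. For smoother fields we obtain uniform bounds and asymptotic completeness in $H^k$. The exponent $2$ is sharp: we construct a smooth field of finite energy, with data in $L^p$ for all $p>2$, for which the wave operator exists but is not complete.

AMS Classification: Primary 35P25. Secondary 35B40, 35Q40, 81U99.

Key words: Schrödinger equation, free Maxwell field, asymptotic completeness.

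## 1. Introduction

Our subject is the large time behaviour of the solutions of

$$i\partial_tu=-\tfrac12\Delta_Au,\qquad \Delta_A=(\nabla-iA)^2, \tag{1.1}$$

in $\mathbb R^{3+1}$, where $A$ is a real vector field with $\Box A=0$ and $\nabla\cdot A=0$. If $(A_+,\dot A_+)$ are the Cauchy data of $A$ at time zero and $\omega=(-\Delta)^{1/2}$, then

$$A(t)={\rm Re}\,(e^{it\omega}a),\qquad a=A_+-i\omega^{-1}\dot A_+ . \tag{1.2}$$

We set $U(t)=e^{it\Delta/2}$ and $\widetilde u(t)=U(-t)u(t)$. The problem is to decide whether $u(0)\mapsto\lim_{t\to\infty}\widetilde u(t)$ is a well defined bijection of a given space.

Ginibre and Velo [6] studied this problem as a step towards scattering theory for the Maxwell–Schrödinger system. Their Proposition 1.1 gives a positive answer in $L^2$ and in the weighted space $\mathcal FH^2$, provided that

$$\|P^j\partial_x^\alpha A\|_r+\|P^j(x\cdot A)\|_r\le Ct^{-1+2/r},\qquad P=t\partial_t+x\cdot\nabla, \tag{1.3}$$

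for $j+|\alpha|\le1$ and $2\le r\le\infty$. This requires the fastest generic decay of a wave, together with weighted estimates. In $H^k$ they construct wave operators on a dense set of states, and they bound general solutions by $(1+\log t)^k$ for even $k$. They leave open the boundedness of general solutions and asymptotic completeness in $H^k$.

We know of no later improvement of these results on completeness. The subsequent work [7] treats the final value problem for the coupled system. Bejenaru and Tataru [3] treat (1.1) with finite energy fields on bounded time intervals. For the related Zakharov system, the three dimensional scattering results surveyed in [4] require weights or angular regularity.

We shall need neither weights nor a pointwise rate of decay. Fix $N>4$. Let $\mathcal X$ be the space of those $f\in L^2$ for which there is a constant $C$ such that, for every $R\ge2$, some function $g$ satisfies

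$$\|g\|_1\le CR,\qquad {\rm Supp}\,\widehat g\subset\{|\xi|\le R\},\qquad \|f-g\|_2\le C(\log R)^{-N}. \tag{1.4}$$

Every $f\in L^2$ has this property with $o(1)$ in place of $(\log R)^{-N}$. Our assumption on the field is

$$\omega^ja\in\mathcal X\quad\text{for }0\le j\le m. \tag{$H_m$}$$

It is translation invariant. It holds whenever $a\in H^{m+\epsilon}\cap L^p$ for some $\epsilon>0$ and $1\le p<2$ (Lemma 2.1). Under $(H_1)$, the equation (1.1) has a unitary propagator $U_A(t,s)$, constructed in Section 4. By a solution we mean $u(t)=U_A(t,0)u_0$ with $u_0\in L^2$.

**Proposition 1.1.** *Let $A$ be given by (1.2) and satisfy $(H_1)$.*

*(1) Let $0\le\sigma\le1$. For every $u_+\in H^\sigma$ there is a unique solution $u$ of (1.1), with $u_0\in H^\sigma$, such that*

$$\|\widetilde u(t)-u_+\|_{H^\sigma}\to0\quad\text{as }t\to\infty. \tag{1.5}$$

*Conversely, for every $u_0\in H^\sigma$ there is $u_+\in H^\sigma$ such that (1.5) holds, and $\sup_{t\ge0}\|u(t)\|_{H^\sigma}\le C\|u_0\|_{H^\sigma}$. The wave operator $\Omega:u_+\mapsto u_0$ is unitary in $L^2$ and is an isomorphism of $H^\sigma$.*

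*(2) If $(H_{k+1})$ holds for an integer $k\ge2$, the same conclusions hold for $0\le\sigma\le k$.*

Part (2) answers the question left open in [6] and is new even for Schwartz data. The next result shows that the condition $p<2$ cannot be relaxed to any $p>2$.

**Proposition 1.2.** *There is a smooth divergence free solution of $\Box A=0$ such that $\omega^sa\in L^2$ for all $s>0$, with the following property. The wave operator $\Omega$ exists on $L^2$ but is not onto. In particular that field has finite energy, and $a$ and all its derivatives belong to $L^p$ for every $p>2$.*

The gap between the two results is logarithmic. Denote by $a_\mu$ the part of $a$ at frequency $\mu\to0$. Then $(H_1)$ implies $\|a_\mu\|_2=O(|\log\mu|^{-N})$, while in the counterexample $\|a_\mu\|_2=O(|\log\mu|^3)$. We have not been able to decide the endpoint $p=2$, that is, completeness for an arbitrary $a\in H^1$. We also stress that our proof uses the wave equation, whereas (1.3) makes sense for other potentials, and that we obtain nothing new in $\mathcal FH^2$.

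The proof rests on the Born operators

$$X_I(\phi)=\int_IU(-t)\phi(t)U(t)\,dt, \tag{1.6}$$

where $\phi$ acts by multiplication. The main estimate says that, for a free wave $\phi$, the norms of $X_I(\phi)$ are square summable over a uniform partition of a time interval. The bound is the $L^2$ norm of the data up to logarithms, and it is uniform in the frequency of $u$. This allows us to integrate the equation, and the identity for the magnetic energy, in the sense of Young [11].

Several ingredients come from earlier work.

- The pseudoconformal inversion is the basic tool of [6].
- Lemma 3.1 is a wave–Schrödinger convolution estimate of the kind proved in [2]. We give a direct proof.
- The a priori bound in Lemma 4.1 is modelled on those for unbounded rough drivers [1]. Young integration in the interaction picture appears in [5].
- That a time dependent short range well can destroy completeness is due to Yafaev [10]. The point of Proposition 1.2 is to produce such a well with a free Maxwell field.

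Section 2 contains notation and estimates for the wave equation. Section 3 is concerned with the Born operators, and Section 4 with the Cauchy problem and the energy estimates. Propositions 1.1 and 1.2 are proved in Sections 5 and 6.

## 2. Notation and preliminary estimates

We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb R^3)$ and $\|\cdot\|$ for the operator norm in $L^2$. We set $\|f\|_{H^\sigma}=\|(1-\Delta)^{\sigma/2}f\|_2$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\dot A=\partial_tA$. For an interval $J$ we set $\|\phi\|_J=\|\phi\|_{L^2(J,L^\infty)}$. Norms of vector quantities are summed over components.

The letters $\mu,\nu$ denote dyadic numbers. Fix a real $\varphi\in C_0^\infty$ supported in $[1/2,2]$ with $\sum_\mu\varphi(r/\mu)=1$ for $r>0$, and let $f_\mu=\varphi(\omega/\mu)f$. Let $\Pi_R$ be a smooth radial Fourier cutoff to $|\xi|\le R$, equal to $1$ for $|\xi|\le R/2$. For given $\nu\ge1$, let $\{P_Q\}$ be a smooth partition of unity in Fourier space. It is obtained by translating an even function, adapted to a cube of side $\nu$, along $\nu\mathbb Z^3$. For $T\ge1$ we abbreviate

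$$L=L(T,\mu)=1+\log T+|\log\mu| .$$

Note that $\sum_\mu L^{-\gamma}\le C(1+\log T)^{1-\gamma}$ for $\gamma>1$.

**Lemma 2.1.** *(1) If $a\in H^{m+\epsilon}\cap L^p$ with $\epsilon>0$ and $1\le p<2$, then $(H_m)$ holds for every $N$. If $\log^N(2+|x|)f$ and $\log^N(2+\omega)f$ are in $L^2$, then $f\in\mathcal X$.*

*(2) Let $f\in\mathcal X$. Then $\|f_\mu\|_2\le C(1+|\log\mu|)^{-N}$. Moreover, for every $T\ge1$ there is $g$ with $\|g\|_1\le CT^{1/8}$ and $g_\mu=0$ for $\mu\ge4T^{1/8}$, such that $\|(f-g)_\mu\|_2\le CL^{-N}$ for all $\mu$.*

**Proof.** *Part (1).* Let $b$ be the restriction of $a$ to $\{|a|>R^{-1/2}\}$. Then $\|b\|_1\le CR^{1/2}$ and $\|a-b\|_2\le CR^{-(2-p)/4}$. For $j\le m$ take $g=\omega^j\Pi_\Lambda b$ with $\Lambda=R^\delta$. This gives

$$\|g\|_1\le C\Lambda^mR^{1/2},\qquad \|\omega^ja-g\|_2\le C\Lambda^{-\epsilon}+C\Lambda^mR^{-(2-p)/4},$$

and (1.4) follows for small $\delta>0$. For the second statement take $g=\Pi_R(1_{\{|x|\le R^{2/3}\}}f)$.

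*Part (2).* For large $\mu$ use (1.4) with $R=\mu/4$, so that $g_\mu=0$. For small $\mu$ use $R=1/\mu$ and $\|g_\mu\|_2\le C\mu^{3/2}\|g\|_1$. This gives the first bound.

Next choose $g$ with $R=2T^{1/8}$. If $|\log\mu|\le\log 4T$, the last bound follows from (1.4). Otherwise it follows from the first one, since $g_\mu=0$ for $\mu>4T$ and $\|g_\mu\|_2\le C\mu$ for $\mu<1/4T$. $\square$

**Remark 2.1.** The data used in [6, Lemma 2.4] to ensure (1.3) satisfy $\|a_\mu\|_1\le C\min(\mu^{-2},\mu^{-3})$. By truncating in frequency, one sees that they satisfy $(H_1)$ as soon as $\|\Pi_{1/R}a\|_2=O((\log R)^{-N})$.

Let $c_{J,\mu}(f)$ be the smallest $c\ge0$ such that

$$\|e^{it\omega}f_\mu\|_J\le c\mu,\qquad \sum_Q\|P_Qe^{it\omega}f_\mu\|_J^2\le c^2\mu\nu\quad\text{for all }1\le\nu\le\mu. \tag{2.1}$$

The following is a form of the improved Strichartz estimate of Klainerman and Tataru [8].

**Lemma 2.2.** *If $|J|\le T$, then $c_{J,\mu}(f)\le CL^{1/2}\|f_\mu\|_2$. If $J\subset[T,2T]$, then also $c_{J,\mu}(f)\le C(\mu+\mu^2)T^{-1/2}\|f\|_1$.*

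**Proof.** The kernel of $e^{it\omega}$, smoothly localized to $|\xi|\sim\mu$, is bounded by $C\min(\mu^3,\mu^2/|t|)$. After a further localization to a cube of side $\nu\le\mu$, it is bounded by $C\min(\nu^3,\mu\nu/|t|)$. For $\nu\ll\mu$ this follows by stationary phase in the two directions orthogonal to the centre of the cube, where the Hessian of $|\xi|$ has size $1/\mu$.

The integrals of these two bounds over $|t|\le T$ are at most $CL\mu^2$ and $CL\mu\nu$. The first statement follows by $TT^*$ and the almost orthogonality of the $P_Q$. The second follows directly from the kernel bounds, since $O((\mu/\nu)^3)$ cubes occur. $\square$

## 3. Estimates of the Born operators

We shall freely use the bound $\|X_I(\phi)\|\le\int_I\|\phi(t)\|_\infty dt$. We also use the fact that $\|X_I(\phi)\|$ is unchanged under complex conjugation of $\phi$, and under space-time translations of the pair $(I,\phi)$. In particular, spatial convolution with $h$ increases that norm by at most a factor $\|h\|_1$.

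We begin with a single interval.

**Lemma 3.1.** *Let $\widehat f$ be supported in $\{\mu/4\le|k|\le4\mu\}$ and let $|I|\le T$. Then $\|X_I(e^{it\omega}f)\|\le CL\|f\|_2$.*

**Proof.** Replace $1_I$ by its convolution $h$ with a smooth mollifier of width $\mu^{-3/2}$. Since $\|e^{it\omega}f\|_\infty\le C\mu^{3/2}\|f\|_2$, this changes the operator by at most $C\|f\|_2$. The function $w(s)=|\int h(t)e^{its}dt|$ satisfies $\|w\|_1\le CL$. In Fourier variables, the new operator has a kernel bounded by

$$C|\widehat f(\eta-\xi)|\,w(\Phi(\eta,\xi)),\qquad \Phi(\eta,\xi)=\tfrac12|\eta|^2-\tfrac12|\xi|^2+|\eta-\xi| .$$

After a finite splitting, we may assume that $\widehat f$ is supported in a subset $\Gamma$ of the annulus in which any two vectors make an angle at most $\pi/3$.

Apply the operator to $g$ and expand the square of the $L^2$ norm. Use

$$2|\widehat f(k)\widehat g(\eta-k)\widehat f(k')\widehat g(\eta-k')|\le|\widehat f(k)\widehat g(\eta-k')|^2+|\widehat f(k')\widehat g(\eta-k)|^2 .$$

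By symmetry, and with $\xi=\eta-k'$, it suffices to prove that

$$\int_{\eta-\xi\in\Gamma}w(\Phi(\eta,\eta-k))\,w(\Phi(\eta,\xi))\,d\eta\le C\|w\|_1^2 \tag{3.1}$$

for all $k\in\Gamma$ and all $\xi$.

Write $\eta=sk/|k|+\eta_\perp$. The first factor in (3.1) equals $w(s|k|-|k|^2/2+|k|)$, and its integral over $s$ is $\|w\|_1/|k|$.

Now fix $s$ such that the domain in $\eta_\perp$ is not empty. Then $z=(\eta-\xi)\cdot k/|k|\ge\mu/8$, and that domain lies in the disc $D=\{\eta_\perp:|\eta-\xi|\le4\mu\}$. On $D$, the Hessian of $\Phi(\eta,\xi)$ in $\eta_\perp$ is at least $z^2/|\eta-\xi|^3\ge c/\mu$. In polar coordinates centred at the minimum point of $\Phi$ on $D$, we therefore have $\partial_r\Phi\ge cr/\mu$. Hence $\int_Dw(\Phi)\,d\eta_\perp\le C\mu\|w\|_1$, and (3.1) follows. $\square$

To compare distant intervals we need an estimate for an oscillating potential concentrated near a sphere. For $r_0>0$ and a smooth function $n$ supported in $[1/4,8]$, put

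$$V_n(r)=\frac{r_0}r\int\sin(\lambda r)\,e^{ir_0\lambda}\,n(\lambda)\,d\lambda .$$

For an integer $\ell\ge0$ and $E>0$, put

$$\psi_E(r)=r^{1/2}J_{\ell+1/2}(\sqrt{2E}\,r),\qquad q_E(r)=2E-\ell(\ell+1)r^{-2}.$$

Then $\psi_E''=-q_E\psi_E$. The $\psi_E$ give the spectral representation of $-\Delta/2$ on $L^2(dE)$ at angular momentum $\ell$. We use the inequalities $|J_\alpha(x)|\le1$ and

$$|x^2-\alpha^2+1/4|^{1/4}|J_\alpha(x)|\le(2/\pi)^{1/2},\qquad\alpha\ge1/2,\ x>0 .$$

The latter is proved in [9, Section 3] for $\alpha>1/2$ and is obvious for $\alpha=1/2$. They give

$$\psi_E^2\le r,\qquad\psi_E^2\le|q_E|^{-1/2}. \tag{3.2}$$

**Lemma 3.2.** *Let $\|n\|_{C^{10}}\le1$. Then $\|V_n\|_\infty\le C$, and*

$$\Big|\int_0^\infty V_n\psi_{E_1}\psi_{E_2}\,dr\Big|\le C\quad\text{for }|E_1-E_2|\le1/64, \tag{3.3}$$

*where $C$ is an absolute constant.*

**Proof.** Let $F(y)=\int e^{iy\lambda}n(\lambda)d\lambda$. This function and each of its derivatives are $O(\langle y\rangle^{-10})$, and

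$$V_n(r)=\frac{r_0}{2ir}\big(F(r_0+r)-F(r_0-r)\big).$$

The bound on $V_n$ is immediate for $r\ge r_0/2$. For $r<r_0/2$ it follows from the mean value theorem.

Write $\psi_i,q_i$ for $\psi_{E_i},q_{E_i}$, and let $\Psi=\psi_1\psi_2$. Call a function negligible if it is bounded by $Cr^{-1}\langle r-r_0\rangle^{-2}$. By (3.2), its integral against $\Psi$ is $O(1)$. If $r_0\le1$, then $V_n$ is negligible, so let $r_0\ge1$. Take $\zeta\in C_0^\infty((1/2,2))$ equal to $1$ near $1$. Then $V_n$ differs from $(i/2)\zeta(r/r_0)F(r_0-r)$ by a negligible function. It remains to bound

$$Z=\int\zeta(r/r_0)F(r_0-r)\Psi\,dr .$$

Put $\kappa=2\ell(\ell+1)r_0^{-3}$ and $d_i=|q_i(r_0)|+\kappa$. We may assume $d_1\le d_2$. On $[r_0/2,2r_0]$ we have $\kappa/8\le q_i'\le8\kappa$. We claim that

$$\int_{r_0/2}^{2r_0}\langle r-r_0\rangle^{-2}|q_i|^{-1/2}dr\le Cd_i^{-1/2}. \tag{3.4}$$

This is clear if $\kappa=0$. If $\kappa>0$, the integral of $|q_i|^{-1/2}$ over a subinterval of length at most one is at most $C\kappa^{-1/2}$. This settles the case $|q_i(r_0)|\le\kappa$. In the opposite case, $|q_i|\ge|q_i(r_0)|/2$ for $|r-r_0|\le D:=|q_i(r_0)|/16\kappa$. The remaining region contributes at most $C\kappa^{-1/2}(1+D)^{-1}\le C|q_i(r_0)|^{-1/2}$. This proves (3.4).

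By (3.2), (3.4) and the Schwarz inequality,

$$|Z|\le C(d_1d_2)^{-1/4}\le Cd_1^{-1/2}. \tag{3.5}$$

For small $d_1$ we use the oscillation of $F$. Let $\delta=E_1-E_2$, $q=(q_1+q_2)/2=q_1-\delta$ and $\mathcal W=\psi_1\psi_2'-\psi_1'\psi_2$. The differential equations give

$$\Psi''=-2q\Psi+2\psi_1'\psi_2',\qquad(\psi_1'\psi_2')'=-q\Psi'-\delta\mathcal W,\qquad\mathcal W'=2\delta\Psi .$$

Hence $\Psi''''=-2(q\Psi)''-2(q\Psi')'-4\delta^2\Psi$. For $h\in C_0^\infty((0,\infty))$ this yields

$$\int\Psi\,(\partial_r^2-2\delta)^2h\,dr=-\int\Psi\,(4q_1h''+2q_1'h')\,dr. \tag{3.6}$$

Since $\lambda^2+2\delta\ge1/32$ on the support of $n$, we may choose

$$h(r)=\zeta(r/r_0)\int e^{i(r_0-r)\lambda}(\lambda^2+2\delta)^{-2}n(\lambda)\,d\lambda .$$

The terms in which a derivative falls on $\zeta$ are negligible. Thus the left side of (3.6) is $Z+O(1)$. On the support of $h$ we have $|q_1|+|q_1'|\le Cd_1\langle r-r_0\rangle$. By (3.2) and (3.4) again,

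$$|Z|\le C+Cd_1(d_1d_2)^{-1/4}\le C+Cd_1^{1/2}.$$

Together with (3.5), this proves (3.3). $\square$

**Lemma 3.3.** *Let $\theta$ be smooth, real and supported in $[1/4,4]$, and let $G(t,\cdot)$ be the convolution kernel of $e^{it\omega}\theta(\omega/\mu)$. If $R>0$ and $I$ is an interval contained in $[R,2R]$ or in $[-2R,-R]$, then*

$$\|X_I(G)\|\le CR^{-1}\log(2+\mu^2R).$$

**Proof.** By time reversal we may assume $I\subset[R,2R]$. We have

$$G(t,x)=\frac1{2\pi^2|x|}\int\lambda\sin(\lambda|x|)\,e^{it\lambda}\,\theta(\lambda/\mu)\,d\lambda .$$

Let $\mathcal F$ be the unitary Fourier transform. The standard factorization of $U(t)$, see [6, (1.7)], gives for any multiplication operator $\phi$

$$\mathcal FU(-t)\phi U(t)\mathcal F^{-1}=U(1/t)\,\phi(t\,\cdot)\,U(-1/t).$$

We conjugate further by the dilation of ratio $r_0=\mu R$ and change variables to $s=-r_0^2/t$. With $\sigma=t/R\in[1,2]$ we have $dt=\mu^{-2}\sigma^2ds$, and the potential becomes $G(\sigma R,\sigma x/\mu)$. Thus $X_I(G)$ is unitarily equivalent to

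$$R^{-1}\int U(-s)V_{n(s)}(|x|)U(s)\,ds,\qquad n(s)(\lambda)=1_{I'}(s)\frac{\lambda\,\theta(\lambda/\sigma)}{2\pi^2\sigma}. \tag{3.7}$$

Here $I'$ is the image of $I$, and $|I'|\le\mu^2R$.

As a function of $s$ with values in $C^{10}$, $n$ has total variation at most $C$. Its Fourier transform $\widehat n(\delta)=\int e^{is\delta}n(s)ds$ therefore satisfies

$$\|\widehat n(\delta)\|_{C^{10}}\le C\min(|I'|,|\delta|^{-1}).$$

Convolve $n$ in $s$ with a Schwartz function of integral one whose Fourier transform is supported in $[-1/64,1/64]$. This changes $n$ by $O(1)$ in $L^1(ds,C^{10})$. By the bound on $\|V_n\|_\infty$, it changes the integral in (3.7) by $O(1)$.

The resulting operator commutes with rotations. At angular momentum $\ell$, its kernel in the energy variables vanishes unless $|E_1-E_2|\le1/64$. There it is bounded by

$$C\Big|\int V_{\widehat n(E_1-E_2)}\psi_{E_1}\psi_{E_2}dr\Big|\le C\min(|I'|,|E_1-E_2|^{-1}),$$

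by Lemma 3.2. The Schur test bounds its norm by $C\log(2+|I'|)$, uniformly in $\ell$. $\square$

Let $\mathcal D_n(J)$ be the partition of $J$ into $2^n$ equal intervals. Define

$$\beta_{J,n}(\phi)=\Big(\sum_{I\in\mathcal D_n(J)}\|X_I(\phi)\|^2\Big)^{1/2},\qquad\beta_J(\phi)=\sum_{n\ge0}\beta_{J,n}(\phi).$$

We can now prove the main estimate.

**Proposition 3.1.** *(1) If $|J|\le T$, then $\beta_J(e^{it\omega}f_\mu)\le CL^2\|f_\mu\|_2$.*

*(2) If $J\subset[T,2T]$, then $\beta_J(e^{it\omega}f_\mu)\le CL^{1/2}\mu T^{-1/2}\|f\|_1$.*

**Proof.** *Part (1).* Let $I_1,\dots,I_{2^n}$ be the consecutive intervals of $\mathcal D_n(J)$, of length $\tau$. Let $g_j,h_j$ be arbitrary unit vectors of $L^2$. Set $\rho_j(t)=\overline{U(t)h_j}\,U(t)g_j$, so that $\|\rho_j(t)\|_1\le1$. Let $\theta_0$ be smooth, real, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Put

$$F_j=\int_{I_j}e^{-it\omega}\theta_0(\omega/\mu)\,\overline{\rho_j(t)}\,dt .$$

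For all $b\in L^2$,

$$\langle F_j,b\rangle=\langle h_j,X_{I_j}(e^{it\omega}\theta_0(\omega/\mu)b)\,g_j\rangle. \tag{3.8}$$

Lemma 3.1 gives $\|F_j\|_2\le CL$. Taking $b=F_l$ in (3.8), with $G$ associated with $\theta=\theta_0^2$, we get

$$\langle F_j,F_l\rangle=\int_{I_l}ds\int dy\ \overline{\rho_l(s,y)}\,\big\langle h_j,X_{I_j}(G(\cdot-s,\cdot-y))\,g_j\big\rangle .$$

If $|j-l|\ge2$, Lemma 3.3 applies with $R={\rm dist}(s,I_j)\ge(|j-l|-1)\tau$. It gives $|\langle F_j,F_l\rangle|\le CL/|j-l|$.

The Gram matrix of the $F_j$ therefore has norm at most $C(L^2+nL)$. Hence $\sum_j|\langle F_j,f_\mu\rangle|^2\le C(L+n)^2\|f_\mu\|_2^2$. Taking the supremum over the $g_j,h_j$ yields

$$\beta_{J,n}\le C(L+n)\|f_\mu\|_2 .$$

We also have the trivial bound $\beta_{J,n}\le C2^{-n/2}T\mu^{3/2}\|f_\mu\|_2$. Use the first bound for $n\le C_0L$ and the second for $n>C_0L$, with $C_0$ large.

*Part (2).* Write $e^{it\omega}f_\mu=G(t)*f$ with $\theta=\varphi$. By Lemma 3.3 and the bound $|G|\le C\mu^2/t$, each $I\in\mathcal D_n(J)$ satisfies $\|X_I\|\le CT^{-1}\min(L,\mu^2\tau)\|f\|_1$. Hence

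$$\beta_{J,n}\le C(T\tau)^{-1/2}\min(L,\mu^2\tau)\|f\|_1 .$$

Summing over $\tau=2^{-n}|J|$ gives the result. $\square$

We finally sum over frequencies. Define

$$\varepsilon_J(f)=\sum_\mu\Big\{\beta_J(e^{it\omega}f_\mu)+(1+|\log\mu|)\,c_{J,\mu}(f)\Big\}.$$

**Proposition 3.2.** *Let $f\in\mathcal X$. Then $\varepsilon_J(f)\le C(1+\log T)^{3-N}$ for $T\ge1$ and $J\subset[T,2T]$. Furthermore $\varepsilon_J(f)\to0$ as $|J|\to0$, uniformly in the position of $J$.*

**Proof.** Decompose $f$ as in Lemma 2.1(2), and apply Lemma 2.2 and Proposition 3.1. The part $f-g$ contributes at most $C\sum_\mu L^{2-N}\le C(1+\log T)^{3-N}$. The part $g$ contributes at most

$$C\sum_{\mu<4T^{1/8}}L(\mu+\mu^2)T^{-3/8}\le C(1+\log T)T^{-1/8}.$$

For $|J|\le1$, the term of index $\mu$ in $\varepsilon_J(f)$ is bounded by $C(1+|\log\mu|)^{2-N}$. By the Bernstein inequality it is also bounded by $C_\mu|J|^{1/2}$. The last statement follows by dominated convergence. $\square$

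## 4. The Cauchy problem and energy estimates

In this section $k\ge1$ is an integer. We assume $(H_m)$, with $m=1$ if $k=1$ and $m=k+1$ if $k\ge2$, and we put

$$\epsilon_J=\sum_{0\le j\le m}\varepsilon_J(\omega^ja).$$

We first replace $A$ by $\Pi_RA$, without changing the notation. This potential is smooth and bounded with all its derivatives. Hence (1.1) has a unitary propagator preserving every Sobolev space. The kernel of $\Pi_R$ is bounded in $L^1$, so all the constants below are independent of $R$.

On each dyadic annulus, the multipliers $\partial^\gamma\omega^{-|\gamma|}$ and $\mu\omega^{-1}$ are convolutions with functions bounded in $L^1$. The definition of $\epsilon_J$ therefore gives

$$\beta_J(\partial^\gamma A)+\beta_J(\partial^\gamma\dot A)+\|\partial^\gamma A\|_J\le C\epsilon_J\quad\text{for }|\gamma|\le k-1. \tag{4.1}$$

If $k\ge2$, the same bound holds for $\|\partial^\gamma\dot A\|_J$.

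We use the magnetic energy $\mathcal E(t)=\langle u,(1-\Delta_A)^ku\rangle$. According to the parity of $k$, it equals $\|(1-\Delta_A)^ju\|_2^2$ or $\|(1-\Delta_A)^ju\|_2^2+\|(\nabla-iA)(1-\Delta_A)^ju\|_2^2$, where $j=[k/2]$. Consequently $\mathcal E-\|u\|_{H^k}^2$ is a sum of terms

$$\int c\ \partial^\alpha\bar u\ \partial^{\alpha'}u\,dx,\qquad|\alpha|,|\alpha'|\le k,\quad|\alpha|+|\alpha'|\le2k-1, \tag{4.2}$$

where $c$ is a nonconstant monomial in the derivatives of $A$ of order at most $k-1$.

The norm $\|A(t)\|_6$ is bounded, and it tends to zero as $t\to\infty$. For $k\ge2$ the same holds for $\|A(t)\|_{W^{k-1,\infty}}$. Both facts follow from the Sobolev inequality, the dispersive estimate and density. We now use interpolation, the bound $\mathcal E\ge\|u\|_2^2$ and, for $k=1$, the inequality $\|Au\|_2\le\|A\|_6\|u\|_3$. They give

$$C^{-1}\|u\|_{H^k}^2\le\mathcal E(t)\le C\|u\|_{H^k}^2,\qquad\mathcal E(t)=(1+o(1))\|u\|_{H^k}^2\ \text{ as }t\to\infty, \tag{4.3}$$

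uniformly in $u$ and $R$.

For $I=[s,t]$ we write $s_I=s$ and $\delta_Iv=v(t)-v(s)$. We denote the left and right halves of $I$ by $I_-$ and $I_+$.

**Lemma 4.1.** *Let $u$ solve the regularized equation with data in $\bigcap_jH^j$. Let $J$ be a compact interval with $\epsilon_J\le1$, and let $M=\sup_J\|u\|_{H^k}$. Then*

$$\|\delta_J\widetilde u\|_{H^{k-1}}\le C\epsilon_JM,\qquad|\delta_J\mathcal E|\le C\epsilon_JM^2. \tag{4.4}$$

**Proof.** For a continuous Banach space valued function $\Theta$, successive bisection of Riemann sums gives

$$\int_I\Theta(t,t)\,dt=\int_I\Theta(t,s_I)\,dt+\sum_{I'\subset I}\int_{I'_+}\big(\Theta(t,s_{I'_+})-\Theta(t,s_{I'})\big)dt. \tag{4.5}$$

The sum runs, generation by generation, over all dyadic subintervals of $I$, including $I$.

*Estimate of the increments.* The function $v=\widetilde u$ satisfies

$$\partial_tv=U(-t)A\cdot\nabla U(t)v-\tfrac i2U(-t)A^2u .$$

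Put $x_I=\sum_{|\gamma|\le k-1}\|X_I(\partial^\gamma A)\|$. By the Leibniz rule and duality, $X_I(A)$ has norm at most $Cx_I$ in $H^j$ for $|j|\le k-1$. By the Coulomb gauge condition,

$$K_I:=X_I(A)\cdot\nabla=\nabla\cdot X_I(A).$$

Thus $K_I$ has norm at most $Cx_I$ both from $H^k$ to $H^{k-1}$ and from $H^{k-1}$ to $H^{k-2}$. By (4.5),

$$\delta_Iv=K_Iv(s_I)+e_I+\sum_{I'\subset I}K_{I'_+}\delta_{I'_-}v,\qquad\|e_I\|_{H^{k-1}}\le CM\int_I\|A\|_{W^{k-1,\infty}}^2dt .$$

Take the $H^{k-1}$ scalar product with $\delta_Iv$. For the last sum, use the pairing of $H^k$ with $H^{k-2}$ and the bound $\|\delta_Iv\|_{H^k}\le2M$. We obtain

$$\|\delta_Iv\|_{H^{k-1}}^2\le\big(CMx_I+\|e_I\|_{H^{k-1}}\big)\|\delta_Iv\|_{H^{k-1}}+CM\sum_{I'\subset I}x_{I'_+}\|\delta_{I'_-}v\|_{H^{k-1}} .$$

Let $y_n$ and $b_n$ be the $\ell^2$ norms, over $I\in\mathcal D_n(J)$, of $\|\delta_Iv\|_{H^{k-1}}$ and of $x_I$. Then $y=\sup_ny_n$ is finite because $v$ is smooth, and $\sum_nb_n\le C\epsilon_J$ by (4.1). Summing over $\mathcal D_n(J)$ gives

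$$y_n^2\le CM(b_n+\epsilon_J^2)y_n+CM\sum_{n'>n}b_{n'}y_{n'}\le CM\epsilon_Jy .$$

Therefore

$$y\le C\epsilon_JM, \tag{4.6}$$

which contains the first inequality of (4.4).

*The part of $\partial_t\mathcal E$ that is linear in $A$.* The operator $1-\Delta_A$ commutes with the Hamiltonian, so

$$\partial_t\mathcal E=\langle u,(\partial_t(1-\Delta_A)^k)u\rangle .$$

The part linear in $A$ has the form $\langle v,\Lambda(t)v\rangle$, where

$$\Lambda_I:=\int_I\Lambda(t)\,dt=2i\sum_{j=0}^{k-1}(1-\Delta)^jX_I(\dot A)\cdot\nabla(1-\Delta)^{k-1-j}.$$

Put $x_I'=\sum_{|\gamma|\le k-1}\|X_I(\partial^\gamma\dot A)\|$. Since $|2j+1-k|\le k-1$, the operator $\Lambda_I$ maps $H^k$ to $H^{1-k}$ with norm at most $Cx_I'$. It is symmetric because $\nabla\cdot\dot A=0$. Hence, if $g$ and $g'$ have $H^k$ norm at most $M$,

$$|\langle g,\Lambda_Ig\rangle-\langle g',\Lambda_Ig'\rangle|\le Cx_I'M\|g-g'\|_{H^{k-1}} .$$

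Apply (4.5) with $\Theta(t,s)=\langle v(s),\Lambda(t)v(s)\rangle$. Using the Schwarz inequality in each generation, together with (4.1) and (4.6), we find

$$\Big|\int_J\langle v,\Lambda v\rangle\,dt\Big|\le Cx_J'M^2+CM\epsilon_Jy\le C\epsilon_JM^2 .$$

*The remaining part of $\partial_t\mathcal E$.* For $k\ge2$, it consists of terms (4.2) in which $c$ has at least two factors, one of them differentiated in time. We estimate that factor and one other in $L^2(J,L^\infty)$, and the rest in $L^\infty$. This gives $C\epsilon_J^2M^2$.

For $k=1$, the remaining part is $2\int\dot A\cdot A\,|u|^2dx$. Let $c_\mu=c_{J,\mu}(\omega a)$. By (2.1), $\|\dot A_\mu\|_J\le C\mu c_\mu$ and $\|A_\mu\|_J\le Cc_\mu$. For $1\le\nu\le\mu$ we also have

$$\sum_Q\|P_Q\dot A_\mu\|_J^2\le C\mu\nu c_\mu^2,\qquad\sum_Q\|P_QA_\mu\|_J^2\le C\mu^{-1}\nu c_\mu^2. \tag{4.7}$$

Let $|u|^2=\sum_{\nu\ge1}\rho^{(\nu)}$ be the inhomogeneous dyadic decomposition. Since $|u|^2$ has norm at most $CM^2$ in $W^{1,1}$, we have $\|\rho^{(\nu)}\|_1\le CM^2/\nu$. Consider the integral of $\dot A_\mu\cdot A_{\mu'}\rho^{(\nu)}$ over $J\times\mathbb R^3$.

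- If $\mu\le16\nu$, it is at most $CM^2c_\mu c_{\mu'}\mu/\nu$. The sum over such $\nu$ is at most $CM^2c_\mu c_{\mu'}$.
- If $\mu>16\nu$, it vanishes unless $\mu/4\le\mu'\le4\mu$. Decompose both waves into cubes of side $\nu$. Each cube interacts with a bounded number of cubes, so (4.7) gives the bound $CM^2c_\mu c_{\mu'}$. There are at most $C\log\mu$ such values of $\nu$.

The total is at most $CM^2\big(\sum_\mu(1+|\log\mu|)c_\mu\big)^2\le C\epsilon_J^2M^2$. $\square$

We now return to the original potential $A$.

**Proposition 4.1.** *(1) For $s\ge0$ and $g\in H^1$, the equation (1.1) has a unique solution $u\in C(\mathbb R^+,L^2)\cap L^\infty_{loc}(\mathbb R^+,H^1)$ with $u(s)=g$. The maps $g\mapsto u(t)$ extend to a unitary propagator $U_A(t,s)$ in $L^2$.*

*(2) Let $W(t,s)=U(-t)U_A(t,s)U(s)$ and $0\le\sigma\le k$. The norm of $W(t,s)$ in $H^\sigma$ is bounded for $s,t\ge0$, and it is at most $1+o(1)$ as $\min(s,t)\to\infty$. Furthermore, for $s,t\ge T\ge2$,*

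$$\|W(t,s)g-g\|_2\le C(\log T)^{4-N}\|g\|_{H^1}. \tag{4.8}$$

**Proof.** Consider first the regularized equation. Suppose that $\epsilon_J\le\epsilon$ for all subintervals $J$ of an interval $J_0$, with $\epsilon$ small. By (4.3) and (4.4),

$$\mathcal E(t)\le(1+C\epsilon)\,\mathcal E(s)\quad\text{for all }s,t\in J_0 .$$

By Proposition 3.2, this applies to $J_0=[2^j,2^{j+1}]$ with $\epsilon=Cj^{3-N}$ for all large $j$. It also applies to finitely many short intervals covering the rest of $\mathbb R^+$. Since $N>4$, the product of the factors $1+C\epsilon$ converges. Together with (4.3), this proves the bounds on $W$ in $H^k$, uniformly in $R$. Summing the first inequality of (4.4), with $k=1$, over the same intervals gives (4.8).

Let $u^R$ be the solution for $A^R=\Pi_RA$ with $u^R(s)=g\in H^1$. We have $\sum_\mu\|A_\mu\|_J<\infty$ for every bounded $J$, so $A^R\to A$ in $L^2_{loc}(\mathbb R^+,L^\infty)$. By unitarity and the Duhamel formula,

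$$\|u^R(t)-u^{R'}(t)\|_2\le\Big|\int_s^t\big(\|A^R-A^{R'}\|_\infty+\|(A^R)^2-(A^{R'})^2\|_\infty\big)\|u^{R'}\|_{H^1}dt'\Big| .$$

Thus $u^R$ converges in $L^2$, locally uniformly in time, to a solution in the stated class. The same inequality holds with $(A^{R'},u^{R'})$ replaced by $(A,u)$, for any solution $u$ in that class. This proves uniqueness.

The regularized propagators converge strongly for all $(t,s)$, so the limit is a unitary propagator. The estimates pass to the limit by lower semicontinuity. They extend to $0\le\sigma\le k$ by interpolation. $\square$

## 5. Wave operators and asymptotic completeness

**Proof of Proposition 1.1.** Take $k=1$ for Part (1), and the given $k$ for Part (2). For $g\in H^1$ we have

$$\|W(t,0)g-W(s,0)g\|_2=\|(W(t,s)-1)W(s,0)g\|_2,$$

$$\|W(0,t)g-W(0,s)g\|_2=\|(W(s,t)-1)g\|_2 .$$

Both quantities tend to zero as $s,t\to\infty$, by (4.8) and the uniform $H^1$ bound. By density, the strong limits

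$$\Omega=\lim_{t\to\infty}W(0,t),\qquad\Omega'=\lim_{t\to\infty}W(t,0)$$

exist on $L^2$. They are isometries and are inverse to each other, so $\Omega$ is unitary. Since $\widetilde u(t)=W(t,0)u_0$, this proves the proposition for $\sigma=0$, including uniqueness.

Let $0<\sigma\le k$. By Proposition 4.1 and lower semicontinuity, $\Omega$ and $\Omega'$ are bounded in $H^\sigma$. If $u_+\in H^\sigma$ and $u_0=\Omega u_+$, then $\widetilde u(t)$ is bounded in $H^\sigma$, and it converges weakly to $u_+$ in that space. Moreover $\widetilde u(t)=\lim_{s\to\infty}W(t,s)u_+$ in $L^2$. Proposition 4.1 therefore gives

$$\limsup_{t\to\infty}\|\widetilde u(t)\|_{H^\sigma}\le\|u_+\|_{H^\sigma}.$$

The convergence is thus strong, which is (1.5). $\square$

## 6. A field for which completeness fails

We construct a free wave that forms a harmonic well along the spacelike line $x=\sqrt3\,te_3$. Because that line is spacelike, the well can be prescribed by Cauchy data in another Lorentz frame.

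**Proof of Proposition 1.2.** Put $y=x-\sqrt3\,te_3$, $x'=(x_1,x_2)$ and

$$\tau=y_3/\sqrt2,\qquad z=\sqrt2\,t+\sqrt{3/2}\,y_3 .$$

The map $(t,x)\mapsto(\tau,x',z)$ is a Lorentz transformation, and $\Box=\partial_\tau^2-\partial_z^2-\Delta_{x'}$.

*The field.* Let $Y(x')=x_1^3/3+x_1x_2^2$ and $w_j=j2^{j/2}$. Let $\zeta\in C_0^\infty(\mathbb R^2)$ be real and equal to $1$ on the unit disc. For $j\ge1$, let $\chi_j$ solve $\Box\chi_j=0$ with

$$\chi_j=\varphi(2^{-j}z)\,\zeta(x'/w_j)\,z^{-2}Y(x'),\qquad\partial_\tau\chi_j=0\qquad\text{at }\tau=0 .$$

The sum $\chi=\sum_j\chi_j$ is locally finite, by finite speed of propagation. The field

$$A=(2\sqrt3)^{-1}(\partial_3\chi,\,0,\,-\partial_1\chi)$$

is a real, smooth, divergence free solution of the wave equation.

The datum of $\chi_j$ has size $O(2^{-2j}w_j^3)$ on a set of volume $O(2^jw_j^2)$. Each derivative costs a factor $O(1/w_j)$. Its $\dot H^s$ norm is therefore at most $C_sj^3w_j^{1-s}$ for $s\ge0$.

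The $\dot H^s\times\dot H^{s-1}$ norms of a free wave in two fixed Lorentz frames are equivalent. Indeed, the measure $d\xi/|\xi|$ on the light cone is invariant, and $|\xi|$ changes by a bounded factor. The contribution $a^{(j)}$ of $\chi_j$ to $a$ thus satisfies

$$\|\omega^sa^{(j)}\|_2\le C_sj^3w_j^{-s}\quad\text{for }s\ge-1 .$$

It follows that $\omega^sa\in L^2$ for all $s>0$. Taking $s=\pm1$ also gives $\|a_\mu\|_2\le C|\log\mu|^3$ for $\mu\le1/2$. By the Sobolev inequalities, $A(t)$ and its derivatives are bounded in $L^p$, uniformly in $t$, for each $2<p\le\infty$. In particular $U_A$ is well defined.

*Existence of $\Omega$.* For $u_+$ in the Schwartz class,

$$\|(\Delta_A-\Delta)U(t)u_+\|_2\le2\|A\|_{5/2}\|\nabla U(t)u_+\|_{10}+\|A\|_5^2\|U(t)u_+\|_{10}\le Ct^{-6/5}.$$

By Cook's argument, $\Omega=\lim_{t\to\infty}U_A(0,t)U(t)$ exists strongly on $L^2$.

*The well.* Let $t$ be large and $|y|\le t^{1/2}(\log t)^{3/4}$. On the domain of dependence of such a point, the datum of $\chi$ equals $z^{-2}Y(x')$. Hence

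$$\chi=f_1Y(x')+f_2x_1,\qquad f_1=\frac{z^2+\tau^2}{(z^2-\tau^2)^2},\qquad f_2=\frac{2\tau^2}{z^2-\tau^2}.$$

Indeed $(\partial_\tau^2-\partial_z^2)f_1=0$, $(\partial_\tau^2-\partial_z^2)f_2=4f_1$ and $\Delta_{x'}Y=4x_1$, and the Cauchy data agree. Now $\partial_1Y=|x'|^2$, $2\tau^2=y_3^2$ and $z=\sqrt2\,t+O(|y|)$. In this region we therefore have

$$\sqrt3\,A_3=-\frac{|y|^2}{4t^2}+O\Big(\frac{|y|^3}{t^3}\Big),\qquad|A|\le C\frac{|y|^2}{t^2}. \tag{6.1}$$

*The trapped solution.* The Gaussian

$$\psi(t,y)=t^{-3(1+i)/4}\exp\big((i-1)|y|^2/4t\big)$$

satisfies $i\partial_t\psi=-\frac12\Delta\psi+\frac{|y|^2}{4t^2}\psi$. Its $L^2$ norm is a nonzero constant, and $\|\psi(t)\|_1=Ct^{3/4}$. For $u_a=e^{i(\sqrt3x_3-3t/2)}\psi(t,y)$ we compute

$$\big|(i\partial_t+\tfrac12\Delta_A)u_a\big|=\Big|\Big(\frac{|y|^2}{4t^2}+\sqrt3A_3\Big)\psi-iA\cdot\nabla\psi-\tfrac12A^2\psi\Big| .$$

Where (6.1) holds, this is at most $C|y|^3t^{-3}|\psi|$, which has $L^2$ norm $O(t^{-3/2})$. In the complementary region, $A$ is bounded and the Gaussian tail is smaller than any power of $t$. The error is thus integrable in time with values in $L^2$. Consequently

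$$u_0=\lim_{t\to\infty}U_A(0,t)u_a(t)$$

exists, and $u_0\ne0$. For $u_+$ in the Schwartz class,

$$|\langle\Omega u_+,u_0\rangle|=\lim_{t\to\infty}|\langle U(t)u_+,u_a(t)\rangle|\le\lim_{t\to\infty}Ct^{-3/2}t^{3/4}=0 .$$

Hence $u_0$ is orthogonal to the range of $\Omega$. $\square$
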